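\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rank}{rank}

\title{On the tunnel number of satellite chain links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-chain link over a $b$-bridge knot has tunnel number $n-1$ only if $n\geq 2b$. Thus a theorem of Gir\~ao, Nogueira and Salgueiro is sharp for every companion. More generally, we show that the tunnel number is $n-1+g$, where $g$ is the least genus of a Heegaard surface with respect to which the companion has $\lfloor n/2\rfloor$ bridges. For each companion this formula has at most finitely many exceptions, and in any exception it is off by one.
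\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An \textit{unknotting tunnel system} of a link $L\subset S^3$ is a set of disjoint arcs whose removal turns the exterior $E(L)$ into a handlebody. The \textit{tunnel number} $t(L)$ is the least size of such a set. Equivalently, $t(L)+1$ is the least genus of a Heegaard surface of $E(L)$ having all of $\partial E(L)$ on one side. If $L$ has $n$ components, then
$$n\leq \rank \pi_1(E(L))\leq t(L)+1,$$
and the rank versus genus question for links asks whether the second inequality is always an equality.

\medskip

We study the tunnel number of chain links, which we describe in coordinates. In $D^2\times\mathbb{R}$, with coordinates $(u,v,z)$, let $D_i$, $i\in\mathbb{Z}$, be the elliptical disk with center $(0,0,i)$, horizontal semiaxis $1/2$ and vertical semiaxis $3/4$, lying in the plane $v=0$ for even $i$ and in the plane $u=0$ for odd $i$. Consecutive disks meet in a \textit{clasp arc}. Let $n\geq 2$, let $\rho$ be a screw motion with $\rho(D_i)=D_{i+n}$, and identify the solid torus $(D^2\times \mathbb{R})/\rho$ with a regular neighborhood $V$ of a knot $K$. The curves $\partial D_i$ project to a link $L=L_1\cup\cdots\cup L_n$, an \textit{$n$-chain link over $K$}, and $K$ is its \textit{companion}. The vertical lines of $\partial D^2\times\mathbb{R}$ project to closed curves in $\partial V$. Their slope $\tau\in\mathbb{Q}$ is the \textit{twisting} of $L$. The denominator of $\tau$ is $4$ if $n$ is odd, and is $1$ or $2$ if $n$ is even.

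Gir\~ao, Nogueira and Salgueiro \cite{GNS} proved that $t(L)=n-1$ whenever $K$ has bridge number $b$ and $n\geq 2b$. They also proved that $t(L)\geq 3$ when $n=3$ and $K$ is non-trivial. Together with the work of Eudave-Mu\~noz and Uchida \cite{EU}, which covers $n=2$, this shows that the condition $n\geq 2b$ is necessary when $b=2$. They suggested that it is necessary for every $b$, and we confirm this.

\begin{theorem}\label{thm1}
Let $L$ be an $n$-chain link over a $b$-bridge knot. Then $t(L)=n-1$ if and only if $n\geq 2b$.
\end{theorem}

We deduce Theorem \ref{thm1} from a computation of $t(L)$ for all $n$. A \textit{$(g,b)$-decomposition} of $K$, with $b\geq 1$, is a genus $g$ Heegaard splitting of $S^3$ such that $K$ meets each handlebody in $b$ trivial arcs \cite{Do}. Let $g_b(K)$ be the least $g$ for which $K$ has a $(g,b)$-decomposition. Thus $g_b(K)=0$ exactly when the bridge number of $K$ is at most $b$. We recall the standard inequalities
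\begin{equation}\label{eq:gb}
g_{b+1}(K)\leq g_b(K)\leq g_{b+1}(K)+1,\qquad t(K)\leq g_1(K)\leq t(K)+1.
\end{equation}

\begin{theorem}\label{thm2}
Let $L$ be an $n$-chain link over $K$ with twisting $\tau$, and let $m=\lfloor n/2\rfloor$. Then
$$t(L)=n-1+g_m(K),$$
except possibly when $n$ is even, $\tau$ is an integral boundary slope of $K$, and $g_m(K)=g_1(K)\geq 2$. In that case $t(L)$ is $n-1+g_m(K)$ or $n-2+g_m(K)$.
\end{theorem}

In particular, the formula holds without restriction when $n$ is odd. For example, every $3$-chain link over $K$ has tunnel number $g_1(K)+2$, which can be arbitrarily large. The formula also holds for every chain link over a knot with $g_1(K)\leq 1$, such as a torus knot. A knot has finitely many boundary slopes \cite{Ha}, and $g_m(K)=0$ for large $m$, so Theorem \ref{thm2} determines the tunnel number of all but finitely many chain links over any given companion. We have not been able to decide whether the smaller value ever occurs in the remaining cases.

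Theorem \ref{thm1} also connects the rank versus genus question with the meridional rank conjecture of Cappell and Shaneson \cite[Problem 1.11]{Ki}, according to which the group of a $b$-bridge knot is not generated by fewer than $b$ meridians.

\begin{corollary}\label{cor}
If $\rank\pi_1(E(L))=t(L)+1$ for every chain link $L$ over a knot $K$, then $K$ satisfies the meridional rank conjecture.
\end{corollary}

To bound $t(L)$ from below, we cut a generalized Heegaard splitting of $E(L)$ along the companion torus and rebuild it inside $V$. Cutting and replacing of this kind was used by Scharlemann and Schultens \cite{SS} and by Schirmer \cite{Sch} for connected sums, and by Li \cite{Li} to show that the tunnel number of a satellite knot is at least that of its pattern. Here we obtain an exact count because the exterior of the chain in $V$ contains very few essential surfaces.

\medskip

Section \ref{sec:upper} contains the upper bound on $t(L)$. Sections \ref{sec:surfaces} and \ref{sec:position} prepare the lower bound, which is proved, together with both theorems, in Section \ref{sec:lower}. Corollary \ref{cor} is proved in Section \ref{sec:rank}. Surfaces are two-sided and in general position unless we say otherwise. We write
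$$X=E(L),\qquad Y=E(K),\qquad T=\partial V,\qquad M=V\cap X,$$
so that $X=Y\cup_T M$, and we denote the meridian of $K$ by $\mu$.

\section{Unknotting tunnel systems from bridge decompositions}\label{sec:upper}

The construction below is the one of \cite{GNS}, with the bridge sphere replaced by a surface of any genus. A \textit{slab} is the image in $V$ of a ball $D^2\times[i,i+1]$.

\begin{proposition}\label{prop:upper}
With $m=\lfloor n/2\rfloor$, we have $t(L)\leq n-1+g_m(K)$.
\end{proposition}

\begin{proof}
Let $S^3=J\cup J'$ be a $(g,m)$-decomposition of $K$. Since $n\geq 2m$, we can slide $L$ along $V$ so that each of the $m$ balls of $V\cap J'$ is a single slab and each ball of $V\cap J$ is a union of slabs. A slab meets $L$ in a trivial tangle, whose exterior is a handlebody. Hence $J'\cap X$ is obtained from the handlebody $J'\cap Y$ by attaching $m$ handlebodies along the annuli $J'\cap T$. Each bridge disk crosses one of these annuli once and misses the others, so $J'\cap X$ is a handlebody.

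As the arcs of $K\cap J$ are trivial, $J$ is obtained from a regular neighborhood of $V\cap J$ by attaching $g+m-1$ one-handles. Take as tunnels the cores of these handles, extended to $L$, and the $n-m$ clasp arcs that lie in $J$. Let $\Gamma$ be the union of $L$ and these $n-1+g$ tunnels. A disk $D_i$ that crosses $\partial J$ meets $J$ in a half disk, which collapses onto an arc of $L$ together with a clasp arc. So $J\cup N(L)$ is a regular neighborhood of the union of $\Gamma$ and the $n-2m$ disks $D_i$ contained in $J$. The exterior of $\Gamma$ is therefore $J'\cap X$ with $n-2m$ one-handles attached, and this is a handlebody.
\end{proof}

\section{Essential surfaces in the exterior of a chain}\label{sec:surfaces}

The pairs of pants $Q_i=M\cap\{z=i\}$ cut $M$ into pieces $W_1,\ldots,W_n$, where $W_i$ lies between $Q_i$ and $Q_{i+1}$. Each $W_i$ is the exterior of a clasp in a ball, that is, the exterior of the Hopf link together with its standard tunnel. Hence
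$$W_i\cong F\times[0,1],\qquad W_i\cap T=\partial F\times[0,1],$$
where $F$ is a once-punctured torus. Here $F\times 0=Q_i\cup A_0$ and $F\times 1=Q_{i+1}\cup A_1$, where $A_0\subset\partial N(L_i)$ and $A_1\subset \partial N(L_{i+1})$ are annuli whose cores project to curves $a_0,a_1\subset F$ meeting once. The $Q_i$ are incompressible, so $M$ is irreducible and has incompressible boundary.

By an \textit{essential surface} in $M$, or in $Y$, we mean a connected incompressible surface whose boundary is a non-empty family of essential curves in $T$, and which is not a boundary parallel annulus. Such a surface is boundary incompressible. The two lemmas of this section adapt to $M$ the classification of surfaces in punctured torus bundles due to Floyd and Hatcher \cite{FH} and to Culler, Jaco and Rubinstein \cite{CJR}. Baker \cite{Ba} made a similar adaptation to the exterior of one level curve.

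\begin{lemma}\label{lem:meridional}
An essential surface in $M$ with slope $\mu$ is a once-punctured torus.
\end{lemma}

\begin{proof}
Let $P$ be such a surface. In each $W_i$ make $\partial P$ horizontal and put $P$ in Morse position. The non-separating circles of $P$ in a regular level $F\times\{t\}$ are parallel to one another. They are parallel to $a_0$ for $t=0$ and to $a_1$ for $t=1$. The circles just below a critical level can be made disjoint in $F$ from those just above it. Since $a_0$ and $a_1$ are not isotopic, some regular level $F_i\subset W_i$ meets $P$ only in trivial and boundary parallel circles.

We show, by induction on the number of these circles, that a connected incompressible surface $P$ with non-empty boundary of slope $\mu$ which meets the $F_i$ in this way is a once-punctured torus or a boundary parallel annulus. Trivial circles can be removed by isotopy. If a boundary parallel circle remains, cut $P$ along one that is outermost in $F_i$, and attach two copies of the annulus joining it to $T$. The result is incompressible and has at least three boundary curves. By induction it has two components, one of which is a boundary parallel annulus. If the other is a once-punctured torus, so is $P$. Otherwise $P$ is an annulus whose spanning arc is homotopic into $T$, so $P$ is boundary parallel.

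It remains to consider an essential $P$ that misses the $F_i$. It lies in the piece between two consecutive $F_i$, which is $F\times I$ minus a neighborhood of a non-separating level curve $a$. Let $E=\alpha\times I$, where $\alpha$ is an essential arc of $F$ that misses $a$. After an isotopy $P\cap E$ consists of arcs, and by boundary incompressibility each of them joins the two vertical sides of $E$. Cutting along $E$ turns our piece into $T^2\times I$ and turns $P$ into an incompressible surface bounded by horizontal curves in one boundary torus, hence into boundary parallel annuli. An outermost one joins two adjacent curves. If it were parallel into the vertical part of the boundary, then $P$ would be boundary compressible. So it is parallel across the top or the bottom, and on regluing along $E$ it closes up to a once-punctured torus. This is all of $P$.
\end{proof}

For the other slopes, consider the function
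$$\phi(u,v,z)=u^2-v^2-\tfrac{1}{10}\cos \pi z .$$
It is positive on $\partial D_i$ for even $i$ and negative for odd $i$, and $\phi\circ\rho=(-1)^n\phi$. So $\{\phi=0\}$ projects to a connected surface $S_0\subset M$. It meets each $Q_i$ in two arcs and each $W_i$ in one saddle-shaped disk, so $\chi(S_0)=-n$. Its boundary has slope $\tau$ and meets $\mu$ four times.

If $n$ is even, let $S=S_0$. It separates $V$, with $n/2$ components of $L$ on each side. If $n$ is odd, then $S_0$ is one-sided, and we let $S$ be the frontier of its regular neighborhood, so that all of $L$ is on one side of $S$. Put $s=-\chi(S)$ and $q=|\partial S|$, and let $\gamma$ be the genus of $S$, so that $s=2\gamma-2+q$. These numbers depend on the denominator $\Delta$ of $\tau$ as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\Delta & s & q & \gamma\\ \hline
1 & n & 4 & n/2-1\\
2 & n & 2 & n/2\\
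4 & 2n & 2 & n
\end{array}
\end{equation}
The sets $\{\phi>0\}$ and $\{\phi<0\}$ are connected. Hence, when $q=2$, a side of $S$ that contains components of $L$ also contains a loop winding $\Delta/2$ times around $V$.

\begin{lemma}\label{lem:saddle}
A disjoint union $P$ of essential surfaces in $M$ with slope different from $\mu$ is isotopic to a union of parallel copies of $S$.
\end{lemma}

\begin{proof}
Make $\partial P$ meet each $Q_i$ minimally, say in $2p>0$ points. In any such position, every arc of $P\cap Q_i$ is essential in $Q_i$. Indeed, an inessential arc would also be inessential in $P$, and then a subarc of $\partial P$ would be homotopic in $T$ into $\partial Q_i$. Now minimize $\sum|P\cap Q_i|$. Then $P\cap Q_i$ consists of $p$ parallel arcs and some circles parallel to the two curves of $Q_i\cap \partial N(L_i)$, and $P\cap W_i$ is incompressible in $W_i$.

Fix $i$, and choose the product structure of $W_i$ so that the arcs $\partial P\cap W_i$ are vertical. They determine $2p$ marked points of $\partial F$. Let $\alpha\subset F$ be an essential arc such that $\alpha\times 0$ misses $P$ and $A_0$. Isotope the disk $E=\alpha\times[0,1]$, fixing its bottom and vertical sides, so that its top side crosses $A_1$ once and meets $P$ minimally, and so that $E\cap P$ contains no circles. All arcs of $E\cap P$ then have both ends on the top side.

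We claim that the top side meets $P$ equally often on the two sides of $A_1$. It suffices to show that, whenever an arc of $E\cap P$ joins two consecutive points, the segment $\beta$ of the top side between them crosses $A_1$. If it does not, push $P$ across the disk cut off by this arc. This changes $P\cap Q_{i+1}$ by a band move along $\beta$. If $\beta$ joins two circles, the number of components drops. Otherwise, as the top side meets $P$ minimally, $\beta$ joins two parallel arcs, or an arc to a circle, or an arc to itself around an inner boundary circle of $Q_{i+1}$. In each of these cases the move creates an inessential arc. All of this is impossible, which proves the claim.

Let $\alpha^*$ be an arc properly isotopic to $\alpha$ such that $\alpha^*\times 1$ misses the $p$ arcs of $P\cap Q_{i+1}$. Its endpoints divide the marked points into two sets of $p$. Suppose that, in an isotopy from $\alpha^*$ to $\alpha$, the two endpoints pass $\theta'$ and $\theta''$ marked points, counted with sign. The two halves of the top side of $E$ then spiral near $\partial F$, and meet $P$ in $|\theta'|+c'$ and $|\theta''|+c''$ points, where $c'$ and $c''$ count the circles of $P\cap Q_{i+1}$ on the two sides of $A_1$.

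Apply this to the two choices of $\alpha$ that flank the $p$ arcs of $P\cap Q_i$. For each of them, both endpoints lie between the same two marked points, so $\theta''-\theta'=\pm p$. Passing from one choice to the other changes $(\theta',\theta'')$ by $\pm(p,-p)$. The two pairs are therefore $(\theta,\theta+p)$ and $(\theta+p,\theta)$ for some integer $\theta$, and the claim gives
$$|\theta|+c'=|\theta+p|+c'',\qquad |\theta+p|+c'=|\theta|+c''.$$
Hence $\theta=-p/2$. So $p$ is even, and the choice of $\alpha$ in the middle of the $p$ arcs has $\theta'=\theta''=0$.

We may assume that the arcs of $P$ in every $Q_i$ are those of $p/2$ sheets parallel to $S_0$. The curves of $\partial(P\cap W_i)$ that meet $T$ are then determined by their twisting in the annulus $W_i\cap T$, which is measured by $\theta$. The sheets parallel to $S_0$ also have $\theta=-p/2$, because $S_0$ misses the disk $E$ obtained by intersecting $W_i$ with the plane of $D_{i+1}$ and deleting $D_{i+1}$. So these curves bound $p/2$ parallel copies of the disk $S_0\cap W_i$. By incompressibility, and after an isotopy, these disks are components of $P\cap W_i$. Their union over all $i$ is a union of components of $P$ containing $\partial P$, so it is $P$. Since $P$ is two-sided, it consists of copies of $S$.
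\end{proof}

\section{Heegaard surfaces and the companion torus}\label{sec:position}

In this section and the next, $K$ is non-trivial. Then $X$ is irreducible, and $T$ and $\partial X$ are incompressible in $X$.

A \textit{cobordism} is a compact orientable $3$-manifold whose boundary is divided into a \textit{bottom}, a \textit{top}, and annuli joining the two, called \textit{sutures}. Any of these may be empty. A handle decomposition built on the bottom, with $c_i$ handles of index $i$, has \textit{weight}
\begin{equation}\label{eq:weight}
w=c_1+c_2-c_0-c_3=2(c_2-c_3)+\tfrac12\big(\chi(\mathrm{bottom})-\chi(\mathrm{top})\big).
\end{equation}
Weights add when cobordisms are stacked or are glued along sutures. Suppose that a cobordism $R$ is connected and has $k$ sutures. Attaching the handles in order of index gives a connected Heegaard surface with $k$ boundary curves, whose genus $h$ satisfies
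\begin{equation}\label{eq:genus}
w=2h-2+k+\tfrac12\chi(\partial R).
\end{equation}
Each side of this surface is built from a product with $0$- and $1$-handles. So, adding genera over components, we have:
\begin{itemize}
\item[($*$)] $h$ is at least the genus of the bottom and at least the genus of the top. If $h$ equals the genus of the bottom, then the bottom carries $H_1(R)$.
\end{itemize}

A \textit{compression body} $C$ is a connected cobordism built only with $0$- and $1$-handles, in which case $\partial_+C$ is its top and $\partial_-C$ its bottom, or is such a cobordism turned upside down. Its weight is $\frac12(\chi(\partial_-C)-\chi(\partial_+C))$. An incompressible annulus in $C$ is \textit{vertical} if it joins $\partial_-C$ to $\partial_+C$, and \textit{horizontal} if its boundary lies in $\partial_+C$. We use the following standard facts (see \cite{BO,SS}). An incompressible annulus with boundary in $\partial_-C$, or a closed incompressible surface, is parallel into $\partial_-C$. Cutting $C$ along disjoint vertical and horizontal annuli gives compression bodies, in which the vertical annuli are sutures and the horizontal ones lie in $\partial_+$. A non-empty union of disjoint horizontal annuli has a boundary compressing disk towards $\partial_+C$.

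\medskip

Take a Heegaard splitting of $X$ of genus $t(L)+1$ with $\partial X$ as the bottom, and untelescope it \cite{ST}. We obtain a family $\cH$ of disjoint closed surfaces, \textit{thin} and \textit{thick}, none of them a sphere. The thin surfaces are incompressible and cut $X$ into \textit{blocks}. Each block has one thick surface as a strongly irreducible Heegaard surface: it has compressing disks on both sides, and any two on opposite sides intersect. The resulting compression bodies stack to a handle decomposition of $X$ on $\partial X$ of weight $2t(L)$. Put
$$w_M=\chi(\cH_{\rm thin}\cap M)-\chi(\cH_{\rm thick}\cap M),$$
and define $w_Y$ likewise. For every position of $T$ we have
$$w_M+w_Y=2t(L).$$

Isotope $T$ to meet the thin surfaces minimally. The curves of intersection are then essential, and they cut the thin surfaces that meet $T$ into essential surfaces of $M$ and $Y$. The next lemma is a version of \cite[Lemma 3.3]{BSS}.

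\begin{lemma}\label{lem:sweep}
Each thick surface $H$ can be isotoped in its block so that the curves of $H\cap T$ are essential in $T$, and so that $H$ has compressing disks disjoint from $T$ either on both sides or on neither side.
\end{lemma}

\begin{proof}
Take a generic sweepout $H_t$ of the block. Label a regular value $t$ \textit{low} if $H_t$ has a compressing disk below it whose boundary misses $T$, and \textit{high} if it has one above it. Values near the lower spine are low, and values near the upper spine are high. Call a curve of $H_t\cap T$ \textit{bad} if it is trivial in $T$ and essential in $H_t$. A bad curve that is innermost in $T$ among bad curves bounds a compressing disk for $H_t$.

Suppose that every regular value has exactly one label. Then the label changes across some critical value. The systems of intersection curves just below and just above this value can be made disjoint in $H$. So neither contains a bad curve, since that would give a common label. The tangency must be a saddle. One of the three curves involved in it is trivial in the torus $T$, and hence in $H$. The other two are then isotopic or both trivial in $H$. So every isotopy class of essential curves in one of the two systems occurs in the other, and again there is a common label. This is a contradiction.

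Choose a regular value with both labels or with none. It has no bad curve: a bad curve would give one label, and a disk giving the other would contradict strong irreducibility. Remove the trivial curves by isotopy. Since $T$ is incompressible, a compressing disk whose boundary misses $T$ can then be made disjoint from $T$.
\end{proof}

If $T$ now meets $\cH$, it meets the compression bodies in vertical and horizontal annuli. If it does not, it is parallel to a thin surface. In both cases $T$ and $\cH$ cut $Y$ into compression bodies, none of which is a ball, and $w_Y$ is the sum of their weights. Hence $w_Y\geq 0$.

Call a thick surface $H$ \textit{active} if it meets $T$ and has a compressing disk in $M$. It then has such disks on both sides, and by strong irreducibility their boundaries all lie in one component $H_0$ of $H\cap M$. Let $H^-$ and $H^+$ be obtained by pushing $H$ to its lower and upper side, compressing as far as possible to that side within $M$, and discarding spheres. The part of $X$ between $H^-$ and $H^+$ is the union, along sutures, of the product $\overline{H-H_0}\times I$ and a cobordism $R(H)\subset M$ with Heegaard surface $H_0$.

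Let $\cG$ be obtained from $\cH$ by replacing each active $H$ with $H^-\cup H^+$. We call the pieces of $X$ cut along $\cG$ \textit{layers}. Each layer is a compression body or lies between some $H^-$ and $H^+$.

\begin{lemma}\label{lem:walls}
After an isotopy of $T$ which only deletes curves of $T\cap\cH$ and does not increase $w_M$, every component of $\cG\cap M$ with boundary is one of the following:
\begin{enumerate}
\item an essential surface, called a {\em wall};
\item a boundary parallel annulus in some $\partial R(H)$, cutting off a solid torus, called a {\em pocket}, whose interior misses $R(H)$ and $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an incompressible boundary parallel annulus in $M-\cH$, with boundary in $T$, cuts off a solid torus containing components of $\cH\cap M$. None of these is thin. Pushing $T$ across the solid torus deletes them from $\cH\cap M$, and so does not increase $w_M$. No thick surface acquires a new compressing disk in $M$. If $H$ is active and $H_0$ is not deleted, its disks can be made disjoint from the annulus, so they persist on both sides. Repeat this move as long as possible, and then form $\cG$.

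Omit from $\cG$, for the moment, the thick surfaces that miss $T$. We claim that the rest of $\cG\cap M$ has no compressing disk in $M$ with interior disjoint from it. The boundary of such a disk would be essential in $\cG$, since the curves $\cG\cap T$ are essential in $X$. So it cannot lie in a thin surface or in an inactive thick surface. For $H^\pm$, a disk on the side away from $H$ is excluded by maximality. A disk on the side of $H$ is excluded by the theorem of Casson and Gordon \cite{CG} that a manifold with a strongly irreducible Heegaard surface has incompressible boundary. This proves the claim.

By an innermost disk argument, every component of $\cG\cap M$ with boundary is therefore incompressible in $M$. If it is a boundary parallel annulus, then it is as in (2), since otherwise our move could be applied again.
\end{proof}

Cut $M$ along the walls and remove the pockets. We call the resulting components \textit{regions}. A closed component of $\cG\cap M$ separates $M$, with $T$ on one side. So a region $R$ consists of one piece $N$ of a layer cut along $T$, with $N\cap T\neq\emptyset$, together with whole layers that miss $T$. Thus $R$ is a connected cobordism with an inherited handle decomposition. We denote its weight by $w(R)$. Pockets have weight $0$, so
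$$\sum_R w(R)=w_M.$$
Given $R$, we write $h$ and $k$ for the numbers in (\ref{eq:genus}), $j$ for the number of components of $\partial X$ in $R$, and $e$ for the number of walls in the bottom of $R$. The $j$ tori all lie in the bottom.

We call $R$ \textit{sutured} if all the annuli of $R\cap T$ are sutures, or if $T$ misses $\cG$. We call it \textit{horizontal} if $N$ is cut from a compression body layer by horizontal annuli only, in which case $k=0$. If there are no walls, there is a single region, and it is sutured.

Lemma \ref{lem:walls} and these definitions use nothing special about $M$. They apply equally with $Y$ in its place.

\section{Bridge decompositions from unknotting tunnel systems}\label{sec:lower}

We will replace the regions by pieces of $V$, so as to obtain a handle decomposition of $S^3$ in which the position of $K$ is known. Levels and critical points refer to an associated Morse function. The first lemma is the usual amalgamation, carried out in the presence of a knot.

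\begin{lemma}\label{lem:amalgamate}
If $S^3$ has a handle decomposition of weight $2g-2$ in which $K$ has $b$ maxima, then $K$ has a $(g,b)$-decomposition. If $K$ is isotopic into a level, we can take $b=1$.
\end{lemma}

\begin{proof}
The critical points of index $0$ and $1$, with their descending trajectories, form a graph. So do those of index $2$ and $3$, with their ascending trajectories. In general position these graphs miss each other and $K$. Changing the function only near them, lower the first below $K$ and raise the second above $K$. Then $K$ lies in a product $\Sigma\times I$, where $\Sigma$ is a Heegaard surface of genus $g$, and it has the same critical points as before. Pull its maxima up and its minima down along vertical arcs. For the last statement, tilt the level curve.
\end{proof}

Attaching a solid torus to the top of a cobordism along one longitudinal annulus does not change the cobordism. Attaching it along two disjoint longitudinal annuli amounts to adding a $1$-handle and a $2$-handle.

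\begin{lemma}\label{lem:models}
The following cobordisms have handle decompositions of the stated weights:
\begin{enumerate}
\item a solid torus with $k\geq 2$ longitudinal sutures, weight $k-2$;
\item a solid torus with $k\geq 0$ parallel sutures of any slope, weight $k$;
\item $D^2\times I$ with $k\geq 1$ sutures parallel to $\partial D^2$, weight $k-1$.
\end{enumerate}
In (1) and (2) the core is isotopic into a level. In (3) the core arc has no critical point if $k$ is odd, and has one if $k$ is even.
\end{lemma}

\begin{proof}
For $k=2$ in (1) and $k=1$ in (3) the cobordism is a product. Up to turning it upside down, for $k=0$ in (2) it consists of a $0$-handle and a $1$-handle, and for $k=2$ in (3) it has a single $1$-handle, over which the core arc runs once. To add two sutures, choose an annulus in the top, of the required slope and away from the core arc. Add a new product $(\text{annulus})\times I$, and join its top to the chosen annulus by a solid torus. This increases the weight by $2$.
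\end{proof}

Suppose now that we keep the pockets and replace the walls by disjoint surfaces in $V$ with the same boundaries, so that each region $R$ is replaced by a possibly disconnected $R'\subset V$ with $R'\cap T=R\cap T$. Suppose also that every region is sutured or horizontal. If $R$ is sutured, then $R'$ is a cobordism with the same sutures. We choose a handle decomposition of it and call its weight $w'(R)$. If $R$ is horizontal, we require $R'$ to be one of the following, and we define $w'(R)$ as indicated:
\begin{itemize}
\item[(a)] a ball $D^2\times I$ meeting $T$ in $\partial D^2\times I$, with $w'(R)=-1$;
\item[(b)] a solid torus meeting $T$ in one annulus, with $w'(R)=0$;
\item[(c)] one or two solid tori, each meeting $T$ in one or two longitudinal annuli, with $w'(R)=2$ if there are four annuli in all, and $w'(R)=0$ otherwise.
\end{itemize}
Put $d(R)=w(R)-w'(R)$ and $d=\sum_R d(R)$.

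\begin{lemma}\label{lem:replace}
In this situation, $S^3$ has a handle decomposition of weight $2t(L)-d$ which extends the chosen ones and in which the curves $T\cap\cG$ are level. The core arc of each ball of type (a) has one critical point, and the core of each solid torus of type (b) is isotopic into a level.
\end{lemma}

\begin{proof}
Discard the layers contained in $M$. We rebuild each of the other layers and stack them in their original order. A piece belonging to a sutured region is glued to the rest of its layer along sutures, so it can be replaced directly. After cutting off these pieces, it remains to treat a compression body $C$, say with $\partial_+C$ on top, containing the pieces $N_1,\ldots,N_l$ of horizontal regions $R_1,\ldots,R_l$. We claim that replacing each $N_i$ by $R_i'$ gives a cobordism built with $0$-handles, $1$-handles, and one $2$-handle for each $R'_i$ that has four annuli. By (\ref{eq:weight}) and the additivity of the Euler characteristic, this gives the stated weight.

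We use induction on $l$. The union of the annuli $N_i\cap T$ has a boundary compressing disk $D$ in $C$. It does not lie in any $N_i$, because the walls are boundary incompressible. Say that $D$ meets the annulus $A\subset N_1$. A regular neighborhood $U$ of $A\cup D$ in $\overline{C-N_1}$ is a solid torus in which $A$ is longitudinal, and its frontier there is a disk. The closure $C_1$ of $C-(N_1\cup U)$ is a union of compression bodies containing $N_2,\ldots,N_l$. By induction the claim holds for $C_1$.

To finish, we attach $R_1'\cup U$ to the top of the rebuilt $C_1$, along the frontier disk of $U$ and the annuli of $N_1\cap T$ other than $A$. Note that $R_1'\cup U\cong R_1'$, and that gluing along the disk adds a $1$-handle. In case (a), $R_1'\cup U$ is a $0$-handle in which the core arc is trivial, so this arc can be given a single minimum. In case (b), it is a $0$-handle with a $1$-handle, and its core is isotopic into its boundary. In case (c), the solid torus containing $U$ is attached along at most one annulus, and needs no $2$-handle. A second solid torus needs a $2$-handle only if it is attached along two annuli. By the requirement below, this happens only when there are four annuli in all.
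\end{proof}

In (c) we require, as will always be the case, that two solid tori replacing one region meet $T$ in the same number of annuli.

\begin{proposition}\label{prop:lower}
Let $m=\lfloor n/2\rfloor$. Either $t(L)\geq n-1+g_m(K)$, or $\tau$ is an integral boundary slope of $K$ and
$$t(L)\geq \max\{n,\ n-2+g_1(K)\}.$$
\end{proposition}

\begin{proof}
Put $T$ in the position of Lemma \ref{lem:walls}. By Lemmas \ref{lem:amalgamate} and \ref{lem:replace}, a replacement in which $K$ has $b$ maxima gives
\begin{equation}\label{eq:main}
g_b(K)\leq t(L)+1-d/2 .
\end{equation}
In particular, as $g_m(K)\leq g_1(K)$, the first alternative holds if $K$ is isotopic into a level and $d\geq 2n$.

\medskip
\noindent{\bf Case 1:} There are no walls.

There is one region $R$, which is sutured, and $w(R)=2h-2+k$. We replace it by $V$ with the pockets removed, and use Lemma \ref{lem:models}, so that $K$ is isotopic into a level. By ($*$) we have $h\geq n$. If $k>0$ and the sutures are longitudes of $V$, then $w'(R)=k-2$ and $d=2h\geq 2n$.

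Otherwise $w'(R)=k$ and $d=2h-2$, and we need $h\geq n+1$. If $k=0$ and $T$ is in the bottom, the bottom has genus $n+1$. In the remaining cases the bottom consists of $\partial X$ and of annuli that do not generate $H_1(V)$. The components of $L$ are null-homologous in $V$, while $H_1(M)\to H_1(V)$ is onto. So the bottom does not carry $H_1(R)$, and $h\geq n+1$ by ($*$).

\medskip
\noindent{\bf Case 2:} There are walls, and their slope is $\mu$.

By Lemma \ref{lem:meridional} the walls are once-punctured tori. Two walls that are consecutive along $T$, with the annulus of $T$ between them, bound a submanifold of $V$. So the regions are arranged in a cycle, each with two walls, and each is sutured or horizontal. Replace the walls by meridian disks. Each $R'$ is then a ball $D^2\times I$ whose core is an arc of $K$.

By Lemma \ref{lem:models}(3), or by (a), we have $w'(R)=k-1$. The core arc is monotone if $e=1$, has one minimum if $e=0$, and has one maximum if $e=2$. So the number $b$ of maxima of $K$ is the number of regions with $e=2$. By (\ref{eq:genus}) and ($*$),
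$$w(R)=2h-3+k,\qquad d(R)/2=h-1,\qquad h\geq\max\{j+e,\ 2-e\}.$$
Each wall is in the bottom of exactly one region, so $\sum_R(e-1)=0$. Hence
$$d/2\geq \sum_R(j+e-1)=n.$$
Moreover, $h-1\geq\max\{j-1,1\}\geq j/2$ if $e=0$, while $h-1\geq j$ if $e=1$ and $h-1\geq j+1$ if $e=2$. Hence $d/2\geq n/2+b$. Since $d/2$ is an integer, $d/2\geq n-m+b$. Combining the two estimates with (\ref{eq:gb}) and (\ref{eq:main}), we get
$$g_m(K)\leq g_b(K)+\max\{0,b-m\}\leq t(L)+1-n .$$

\medskip
\noindent{\bf Case 3:} There are walls, and their slope is not $\mu$.

By Lemma \ref{lem:saddle} the walls are parallel copies of $S$, and their slope is $\tau$. The regions form a path, with two \textit{end regions} and with \textit{product regions} $S\times I$ between them. In a region without adjacent pockets, all the annuli of $R\cap T$ join the same walls. So every region is sutured or horizontal. Call a product region \textit{turning} if $e\neq 1$. Horizontal product regions are turning.

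We name one end region \textit{central} and the other \textit{outer}. If $n$ is odd, the central one is the one containing $\partial X$. If $n$ is even, we choose the outer one to have $e=1$ whenever this is possible.

The boundary of each wall bounds $q/2$ annuli of $T$ on the side of the outer region. We replace the wall by these annuli, pushed into $V$. The outer region and each product region are then replaced by $q/2$ solid tori in which the slope $\tau$ is longitudinal. The central region is replaced by one solid torus with core $K$. For horizontal regions these replacements are of type (b) or (c). For sutured regions we use Lemma \ref{lem:models}, which gives $w'(R)=k-q+2$ for the central region and $w'(R)=k-q$ for the others. In all cases $w'(R)\geq 0$.

The knot $K$ is isotopic into a level. For $q=4$ it is isotopic to a curve of $T\cap\cG$, and for $q=2$ this is part of Lemma \ref{lem:models} or Lemma \ref{lem:replace}. We now estimate $d(R)$ using (\ref{eq:genus}) and ($*$).

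\smallskip
\textit{Product regions have $d(R)\geq 0$, and turning ones have $d(R)\geq 2\gamma$ and $w(R)\geq s$.} Here $w(R)=2h-2+k-s$. If $R$ is sutured, then $d(R)=2(h-\gamma)\geq 0$. If it is also turning, then $h\geq 2\gamma$ and $k\geq 2q$, so $d(R)\geq 2\gamma$ and $w(R)\geq 2\gamma+q\geq s$. If $R$ is horizontal, its walls and annuli form a closed surface of genus $s+1$. So $w(R)\geq s$, and $d(R)\geq s-(q-2)=2\gamma$.

\smallskip
\textit{The outer region has $d(R)\geq s/2+2je$.} For an end region, $w(R)=2h-2+k-s/2$. If $R$ is horizontal, its wall and annuli form a closed surface of genus $s/2+1$. So $h\geq s/2+1+je$, while $w'(R)=0$. If $R$ is sutured, then $d(R)=2(h-\gamma)+s/2$ and $h\geq\gamma+je$.

\smallskip
\textit{The central region has $d(R)\geq s/2$.} If it is horizontal, the previous argument applies. If it is sutured, then $d(R)=2(h-\gamma-1)+s/2$, and we need $h\geq \gamma+1$. If $e=1$, then $h\geq \gamma+j$ with $j\geq 1$. If $e=0$ and $q=4$, then $h\geq j=\gamma+1$ by (\ref{eq:table}). If $e=0$ and $q=2$, then $j=\gamma$, and the bottom consists of $j$ tori of $\partial X$ and annuli of slope $\tau$. Its image in $H_1(V)=\mathbb{Z}$ lies in $\Delta\mathbb{Z}$, whereas $R$ contains a loop of winding number $\Delta/2$. So $h\geq j+1$.

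\smallskip
We add these estimates. If $n$ is odd, then $d\geq s=2n$. If $n$ is even and the outer region has $e=1$, then $d\geq 3n/2+n/2=2n$. Otherwise $n$ is even and both end regions have $e=0$, so some product region has $e=2$. Then
$$d\geq s+2\gamma=2n+2-q,\qquad w_M\geq 2s=2n .$$
If $q=2$, the first alternative holds. If $q=4$, then $\tau$ is an integer, and (\ref{eq:main}) gives $t(L)\geq n-2+g_1(K)$. Also $t(L)\geq n$, since $w_Y\geq 0$.

Suppose finally that, in this last situation, $\tau$ is not a boundary slope of $K$. Return $T$ to the position of Lemma \ref{lem:sweep}. There too $w_M\geq 2n$, and the curves $T\cap\cH$ have slope $\tau$. Apply Lemma \ref{lem:walls} with $Y$ in place of $M$. Afterwards $w_Y\leq 2t(L)-2n$, and there are no walls. So $Y$, with its pockets removed, is a cobordism of weight $w_Y$. Either its bottom and top consist of annuli or, after turning it upside down if necessary, its bottom is $T$. By (\ref{eq:weight}), $c_1-c_0=w_Y/2$. The complement of a collar of the boundary and of the $0$- and $1$-handles is a handlebody. Hence $t(K)\leq w_Y/2\leq t(L)-n$. By (\ref{eq:gb}), $g_m(K)\leq t(K)+1\leq t(L)+1-n$, and the first alternative holds.
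\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
For the trivial companion, both follow from Proposition \ref{prop:upper} and $t(L)\geq n-1$. Let $K$ be non-trivial, and suppose that $t(L)\neq n-1+g_m(K)$. By Propositions \ref{prop:upper} and \ref{prop:lower}, $\tau$ is an integral boundary slope, so $n$ is even, and
$$\max\{n,\ n-2+g_1(K)\}\leq t(L)\leq n-2+g_m(K).$$
As $g_m(K)\leq g_1(K)$, this forces $g_m(K)=g_1(K)\geq 2$ and $t(L)=n-2+g_m(K)$. This proves Theorem \ref{thm2}. It follows that $t(L)=n-1$ if and only if $g_m(K)=0$, that is, if and only if the bridge number of $K$ is at most $\lfloor n/2\rfloor$. This proves Theorem \ref{thm1}.
\end{proof}

\section{Rank of chain link exteriors}\label{sec:rank}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\pi_1(Y)$ is generated by $m$ meridians $y_l\mu y_l^{-1}$, $l=1,\ldots,m$, and let $L$ be a $2m$-chain link over $K$. Take the base point in $T$, and join it to the pieces of $M$ by paths in $T$. Each $\pi_1(W_i)$ is free of rank two, contains $\mu$, and is generated by $\pi_1(Q_i)$ and $\pi_1(Q_{i+1})$.

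Let $G\leq\pi_1(X)$ be generated by the $m$ subgroups $y_l\,\pi_1(W_{2l-1})\,y_l^{-1}$. It contains the meridians $y_l\mu y_l^{-1}$, hence $\pi_1(Y)$, and hence the groups $\pi_1(W_{2l-1})$ themselves. It therefore contains every $\pi_1(Q_i)$, and so every $\pi_1(W_i)$. Thus $G=\pi_1(X)$, and this group has rank $2m$. By hypothesis $t(L)=2m-1$, and by Theorem \ref{thm1} the bridge number of $K$ is at most $m$.
\end{proof}

\end{document}
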